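\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\U}{\mathsf{U}}
\newcommand{\Ud}{\overline{\mathsf{U}}}
\newcommand{\efin}{\exists_{\mathsf{fin}}}
\newcommand{\afin}{\forall_{\mathsf{fin}}}
\newcommand{\Lfin}{\textup{MSO+}\ensuremath{\mathsf{U}^{\mathsf{fin}}}}
\newcommand{\Lpos}{\textup{MSO+}\ensuremath{\mathsf{U}^{\mathsf{pos}}}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\otyp}{\mathsf{o}}
\newcommand{\nd}{\mathsf{nd}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\nod}[2]{#1\langle #2\rangle}

\begin{document}

\title[The $\U$ quantifier with infinite parameters]{Recursion Schemes and the $\U$ Quantifier\\ with Infinite Parameters}
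\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider model checking of trees generated by higher-order recursion schemes against MSO extended by the unbounding quantifier $\U$. The problem was known to be decidable when all parameters of $\U$ are finite sets. We prove that it stays decidable, for all schemes, when $\U$ is used positively with existentially quantified infinite parameters. In the opposite polarity, a single infinite parameter makes the problem undecidable. These two results determine exactly which quantifier prefixes of MSO+$\U$ can be checked on recursion schemes.

The decidable logic also has the reflection property.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{higher-order recursion scheme} (a \emph{scheme}) is a simply-typed grammar that generates a possibly infinite tree, typically the tree of all executions of a functional program. Ong~\cite{Ong06} proved that one can decide whether this tree satisfies a given MSO sentence.

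Some boundedness properties, which lie outside MSO, are decidable for schemes too. The first was the simultaneous unboundedness problem~\cite{HKO16,CPSW16}. A general language for such properties is MSO+$\U$~\cite{Boj04}, where $\U F.\varphi$ means that $\varphi$ is satisfied by finite sets $F$ of unbounded cardinality. This logic is undecidable even on the unlabeled infinite word~\cite{BPT16}, so one has to look for fragments. Parys~\cite{Par20} proved that schemes can be checked against the fragment \Lfin, in which every \emph{parameter} of $\U$, that is, every free variable of $\U F.\varphi$, has to be a finite set. Badyl and Parys~\cite{BP24} treated a version of $\U$ for tuples of sets, in a logic where all sets are finite.

These logics cannot apply $\U$ to a chosen infinite execution, or to a chosen strategy. Consider the property
\begin{quote}
some infinite branch contains arbitrarily long blocks of the letter $a$.
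\end{quote}
Let $Z_0$ be the set of all nodes. Let $Z_{m+1}$ be the set of nodes from which, for every $n$, one can descend through $n$ consecutive letters $a$ and arrive in $Z_m$. Each $Z_m$ is definable in \Lfin, but the property concerns the greatest fixed point of this operation, which need not be reached after finitely many steps.

In this paper we determine how far the restriction on parameters can be lifted. We define a logic \Lpos\ in which $\U$, also for tuples, may have arbitrary parameters. Formulae obtained in this way can be combined by $\land$, $\lor$, existential quantifiers over arbitrary sets, both quantifiers over finite sets, and $\U$ again. As soon as all free variables of such a formula are finite, it can be used without any restriction. The logic contains those of~\cite{Par20,BP24}. Our main result is the following.

\begin{thm}\label{thm:main}
Given a scheme and an \Lpos\ sentence, one can decide whether the tree generated by the scheme satisfies the sentence.
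\end{thm}

The restriction on polarity is necessary.

\begin{thm}\label{thm:undec}
There is an MSO formula $\psi(X,F)$ for which it is undecidable whether the tree generated by a given scheme of order $4$ satisfies $\exists X.\neg\U F.\psi$.
\end{thm}

In terms of quantifier prefixes, the two theorems leave no gap. Write $\Ud F.\varphi$ for $\neg\U F.\neg\varphi$. A \emph{prefix} is a word over $\{\exists,\forall,\efin,\afin,\U,\Ud\}$, where $\exists$ and $\forall$ range over arbitrary sets. Its \emph{class} consists of the sentences in which this sequence of quantifiers is followed by an arbitrary MSO formula.

\begin{thm}\label{thm:prefix}
Model checking of schemes against the class of a prefix is decidable if and only if the prefix contains neither $\forall\,\U$ nor $\exists\,\Ud$ as a scattered subword.
\end{thm}

Infinite parameters have been studied before for the satisfiability problem over infinite trees. Boja\'nczyk proved decidability for a fragment containing the sentences $\exists X.\neg\U F.\psi$~\cite{Boj04}, and for weak MSO+$\U$ with quantification over paths~\cite{Boj14}. In Theorem~\ref{thm:undec} the set $X$ can be taken to be a path, so neither result carries over to schemes. For \emph{safe} schemes, a proper subclass, alternating B-automata can be model-checked~\cite{BCCP22}. We do not assume safety.

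The outer structure of our proof comes from Parys~\cite{Par20}: subformulae are translated to automata, and the answers of these automata are written into the generated tree. Our automata, however, guess an infinite run in which infinitely many unboundedness requirements have to be met together. We handle them directly, without appealing to the simultaneous unboundedness problem. We remove the orders of a lambda-term one at a time, as in~\cite{KNU02,CPSW16,Par21}. We record priorities in types, as Kobayashi and Ong do~\cite{KO09}, and we approximate the size of a tree by counting along one of its branches, as in~\cite{HKO16,CPSW16}. The main new issue is that one argument of a function may be used infinitely often, and may have to supply larger witnesses at later uses.

Section~\ref{sec:prelim} contains definitions. Section~\ref{sec:automata} introduces the automata and relates them to the logic. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorems~\ref{thm:undec} and~\ref{thm:prefix} in Section~\ref{sec:undec}. Section~\ref{sec:ext} discusses extensions.

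\section{Preliminaries}\label{sec:prelim}

\subsection*{Trees}
Trees are ordered, may be infinite, have bounded arity, and are labeled by letters of a finite alphabet. We write $\nod{a}{T_1,\dots,T_r}$ for the tree with root label $a$ and immediate subtrees $T_1,\dots,T_r$, and $T{\restriction}_v$ for the subtree of $T$ at $v$. The words \emph{above} and \emph{below} refer to the ancestor order, and allow equality unless we say \emph{strictly}. \emph{Paths} go downwards, and a \emph{branch} is an infinite path starting in the root. Every nonempty connected set of nodes has a highest node, its \emph{top}. A \emph{relabeling} of $T$ is obtained by adding a component to every label.

We often write families of connected sets into labels. For disjoint sets, it is enough that each node says whether it is in one of the sets, and whether its parent is in the same one. If every node lies in at most $w$ sets, the family splits into $w$ families of disjoint sets: distribute the sets greedily, in the order of the depth of their tops. Such a family can therefore be written into labels as well.

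\subsection*{Recursion schemes}
\emph{Sorts} are built from $\otyp$ using $\to$. The \emph{order} of $\otyp$ is $0$. The order of $\alpha_1\to\dots\to\alpha_r\to\otyp$, for $r\geq1$, exceeds by one the maximal order of the $\alpha_j$. A \emph{scheme} has finitely many sorted nonterminals, including a starting one of sort $\otyp$, and for each nonterminal $N$ one rule $N\,x_1\dots x_r\to K$. Here $K$ is an \emph{applicative term} of sort $\otyp$: it is built from nonterminals and the $x_j$ by application and by node constructors $\nod{a}{K_1,\dots,K_l}$, whose arguments and result have sort $\otyp$. Lambda-binders in rules are an abbreviation, removed by introducing new nonterminals. The order of a scheme is the maximal order of its nonterminals.

By unfolding nonterminals forever, a closed applicative term becomes an infinite lambda-term. The tree \emph{generated} by the scheme is the B\"ohm tree of the lambda-term obtained from the starting nonterminal; see~\cite{Par20} for details. We assume that schemes are \emph{fully convergent}, that is, that every node of the tree is produced by a node constructor. Every scheme can be effectively brought to this form without changing the tree~\cite{Had12,SW15}.

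\begin{fact}[\cite{Rab69}]\label{fact:rabin}
Over trees of a fixed maximal arity, MSO sentences are effectively equivalent to nondeterministic parity tree automata.
\end{fact}

\begin{fact}[\cite{Ong06,BCOS10}]\label{fact:mso}
It is decidable whether the tree generated by a scheme satisfies an MSO sentence. Moreover, given an MSO-definable set of nodes, one can construct a scheme generating the relabeling that marks this set.
\end{fact}

\subsection*{The logic \Lpos}
There are \emph{finite variables} $F,F_1,\dots$, ranging over finite sets of nodes, and \emph{unrestricted variables} $X,Z,\dots$, ranging over all sets of nodes. Atomic formulae are those of MSO: they test labels, inclusion, and the $i$-th child relation, for variables of either kind. The formula $\U(F_1,\dots,F_k).\varphi$ holds if for every $n$ there are finite sets $F_1,\dots,F_k$, each with at least $n$ elements, that satisfy $\varphi$. For $k=1$ this is the usual quantifier $\U$.

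\emph{Neutral} formulae $\nu$ and \emph{positive} formulae $\pi$ are defined by mutual induction:
\begin{align*}
\nu&::=\text{atomic}\mid\nu\land\nu\mid\neg\nu\mid\exists X.\nu\mid\efin F.\nu\mid\pi^{\mathsf{fin}},\\
\pi&::=\nu\mid\pi\land\pi\mid\pi\lor\pi\mid\exists X.\pi\mid\efin F.\pi\mid\afin F.\pi\mid\U(F_1,\dots,F_k).\pi,
\end{align*}
where $\pi^{\mathsf{fin}}$ stands for a positive formula all of whose free variables are finite. These are the formulae of \Lpos. Every sentence of the logic is neutral. The logic \Lfin\ is obtained by allowing $\U$ only for $k=1$, and only when all its parameters are finite.

\begin{exam}
The property from the introduction has the form $\exists X.(\alpha(X)\land\U F.\beta(X,F))$ with $\alpha,\beta$ in MSO. Using $\afin$, one can also say that a player of a parity game on the tree has a winning strategy such that, from every position reachable under it, the strategy permits arbitrarily long blocks of $a$. A positive formula saying this about the subtree of a given node has only a finite free variable. It can thus be negated and used inside further formulae.
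\end{exam}

\section{Thread automata}\label{sec:automata}

Fix a set $\{1,\dots,w\}$ of \emph{slots} and a set $\{1,\dots,k\}$ of \emph{colors}. We consider trees whose labels describe, for every slot $s$,
\begin{itemize}
\item a family of disjoint paths, finite or infinite, called \emph{$s$-threads}, and
\item a family of disjoint finite connected sets, called \emph{$s$-checks}.
\end{itemize}
Edges of $s$-threads are \emph{$s$-edges}, and edges inside checks are \emph{check edges}. Every check has a set of \emph{active} colors, and every node of a check is \emph{marked} with some colors. The \emph{size} of a check is the minimum, over active colors $c$, of the number of its nodes marked with $c$; it is $\infty$ if no color is active. An $s$-check \emph{belongs} to the $s$-thread containing its top, if there is one. The \emph{thread condition} says:
\begin{quote}
for every infinite thread and every $n$, infinitely many checks of size at least $n$ belong to this thread.
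\end{quote}

A \emph{thread automaton} consists of a finite set $Q$ of states and an MSO sentence about $Q$-labeled trees. Every state determines an input letter and the information about threads and checks, and the sentence implies that this information is well formed. A \emph{run} on $T$ is a labeling of $T$ by states that agrees with the letters. It is \emph{accepting} if it satisfies the sentence and the thread condition. A valuation of variables is given to an automaton as a part of the letters. A property of trees with valuations is \emph{recognizable} if some thread automaton has an accepting run exactly when the property holds.

\begin{exam}
For the property from the introduction, an automaton guesses a branch as its only thread. Its checks are blocks of $a$ on this branch, with all nodes marked.
\end{exam}

The rest of this section proves the following lemma.

\begin{lem}\label{lem:closure}
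Recognizable properties include all MSO properties, and are effectively closed under $\land$, $\lor$, $\exists$, $\efin$, $\afin$, and $\U$.
\end{lem}

By Fact~\ref{fact:rabin} we may add a run of a parity automaton to the states. The sentence then says only that the root has an initial state, that every node uses an allowed transition, and that every branch satisfies a parity condition. We also discard states that occur in no tree satisfying the sentence. We call this the \emph{local form}.

For an automaton in local form, $\Acc(T)$ denotes the set of states $q$ such that $T$ is accepted when $q$ is made the only initial state. Neither the parity condition nor the thread condition depends on a finite part of a run. Hence accepting runs can be cut below a finite prefix of the tree, and can be assembled from a correctly labeled finite prefix and accepting runs on the remaining subtrees.

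\begin{lem}\label{lem:thin}
Consider countably many runs on subtrees of one tree, all satisfying the thread condition. One can select pairwise disjoint checks of these runs so that every run satisfies the thread condition using its selected checks only.
\end{lem}

\begin{proof}
List all pairs consisting of an infinite thread and a number $n$, each pair infinitely often. For each pair in turn, select a check of size at least $n$ that belongs to the thread and whose top is deeper than all nodes selected before.
\end{proof}

The next lemma verifies infinitely many claims in a single run. We merge runs by letting the older one win, a standard device in the removal of alternation (cf.~\cite{MS95}). Lemma~\ref{lem:thin} protects the checks while we do so.

\begin{lem}\label{lem:merge}
Let $\Aa$ be a thread automaton in local form. The following property of a tree $T$ with sets $(Z_q)_{q\in Q}$ is effectively recognizable: $q\in\Acc(T{\restriction}_v)$ whenever $v\in Z_q$.
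\end{lem}

\begin{proof}
An \emph{extended state} is a state of $\Aa$ together with a bit. In every node, the new automaton guesses a set of extended states that are \emph{present} there. For each of them it guesses a transition of $\Aa$, extended by bits, that leads to extended states present in the children. Following these transitions from a present extended state gives a run of $\Aa$ on the subtree, called a \emph{trace}. Each thread of the new automaton is annotated with a slot of $\Aa$ and, in every node, with a present extended state. The sentence requires that
\begin{itemize}
\item if $v\in Z_q$, then $q$ is present in $v$ with some bit;
\item all traces satisfy the parity condition;
\item every infinite thread of a trace coincides, from some point on, with a new thread, including the annotation;
\item every new check belonging to a new thread is a check of the trace and slot indicated at its top, with the same marks and active colors.
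\end{itemize}
These are MSO conditions. In an accepting run all traces are accepting, which gives the property.

Conversely, let $\rho_1,\rho_2,\dots$ be accepting runs witnessing all the claims $v\in Z_q$. Select their checks by Lemma~\ref{lem:thin}, and give $\rho_i$ the bit $1$ exactly in its selected checks. We define top-down where a run is \emph{alive}. The candidates in a node are the runs starting there and the runs alive in its parent. Among candidates with the same extended state, only the one with the least index is alive. We record the extended states and transitions of the alive runs. The new threads are the parts of threads of each $\rho_i$ on which $\rho_i$ is alive; a node lies on at most $2|Q|w$ of them.

At most one run has the bit $1$ in any node. Thus a run that is alive in the top of its selected check is alive in the whole check, and we take such checks as the new ones. This gives the thread condition. Along any path of a trace, the index of the run being followed never increases, so it is eventually constant. This gives the second and third requirements, and the other two hold by construction.
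\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:closure}]
MSO properties need no threads. For $\land$ we use disjoint sets of slots, for $\lor$ we guess the disjunct, and for $\exists$ and $\efin$ we guess the set.

Let $\Aa$, in local form, recognize $\varphi(\bar F)$, where $\bar F=(F_1,\dots,F_k)$ are finite variables. Other variables are treated as a part of the letters. For both remaining quantifiers we guess sets $Z_q$ and verify, by Lemma~\ref{lem:merge}, that the subtree of every $v\in Z_q$, with $\bar F$ empty, is accepted from $q$.

A \emph{stump} from $(v,q)$ consists of a finite connected set $D$ with top $v$, sets $\bar F$ contained in $D$, and consistent transitions of $\Aa$ in the nodes of $D$, starting with $q$ in $v$. We require that if a transition sends a state $p$ to a child outside $D$, then this child is in $Z_p$. When $v\in Z_q$, we also allow the empty stump. If there is a stump with sets $\bar F$ from the root and an initial state, then $\varphi(\bar F)$ holds. The converse is true when the sets $Z_q$ are as large as possible. Existence of a stump is expressible in MSO, which settles the case of $\afin$.

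For $\U\bar F.\varphi$, the automaton additionally guesses at most $k$ infinite threads, starting in different nodes of the same depth, and distributes the colors among them. On the threads and their ancestors it guesses membership in $\bar F$ and consistent transitions of $\Aa$, starting from an initial state. Whenever a state $p$ is sent to a node $v$ outside this part, a stump from $(v,p)$ must exist. A check is a nonempty stump from a node of a thread and the state guessed there. Its active colors are those of the thread, and the elements of its set $F_c$ are marked with $c$.

Given an accepting run and $n$, take on every thread a check of size at least $n$. Keep the guessed transitions strictly above these checks, and use stumps for all remaining children. The result is a stump from the root in which every $F_c$ has at least $n$ elements.

Conversely, let $S_n$ be stumps from the root with $|F_c|\geq n$ for all $c$. By passing to subsequences and diagonalizing, we ensure two things. First, in every node the content of $S_n$ is eventually constant. Second, for every color $c$ there is a branch $\beta_c$ such that, below each of its nodes, the number of elements of $F_c$ in $S_n$ tends to infinity. As threads we take the distinct branches among the $\beta_c$, from a depth at which they have separated, and we give $c$ to the thread on $\beta_c$. We guess the limit transitions; the required stumps exist because these transitions occur in some $S_n$. Restrictions of the $S_n$ to the subtree of any node of a thread give arbitrarily large checks. We choose them disjoint as in Lemma~\ref{lem:thin}.
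\end{proof}

\section{Proof of the main theorem}\label{sec:main}

The core of the proof is a reflection property for thread automata.

\begin{lem}\label{lem:reflection}
Given a thread automaton $\Aa$ and a scheme generating a tree $T$, one can construct a scheme generating the relabeling of $T$ that says, in every node $v$, whether $\Aa$ accepts $T{\restriction}_v$.
\end{lem}

We first show how it is used.

\begin{lem}\label{lem:elim}
Given a neutral formula and a scheme generating $T$, one can construct a scheme generating a relabeling $T'$ of $T$, and an MSO formula that holds in $T'$ for the same valuations for which the given formula holds in $T$.
\end{lem}

\begin{proof}
We prove simultaneously the same statement for positive formulae, with a thread automaton in place of the MSO formula. The induction follows the grammar. Relabelings needed for two subformulae are performed one after the other. All rules for positive formulae are covered by Lemma~\ref{lem:closure}, and the only nontrivial rule for neutral formulae is the last one.

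So let $\pi(\bar F)$ have only finite free variables, and let $\Aa$ be its automaton, in local form. By Lemma~\ref{lem:reflection} we mark, for every state $q$, the set $Z_q$ of nodes whose subtree, with $\bar F$ empty, is accepted from $q$. Now $\pi(\bar F)$ holds if and only if there is a stump with sets $\bar F$ from the root and an initial state. This is an MSO property.
\end{proof}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:elim} and Fact~\ref{fact:mso}. It remains to prove Lemma~\ref{lem:reflection}. We move the automaton from the B\"ohm tree to the lambda-term, one order at a time (Lemma~\ref{lem:fold}). On the lambda-term, which is regular, we then replace the thread condition by an MSO condition (Lemma~\ref{lem:regular}).

\subsection*{Unfolding one order}
Fix a finite set of sorts, closed under taking argument sorts, and a finite set of node constructors. A \emph{term} is a closed, possibly infinite, lambda-term of sort $\otyp$ in $\eta$-long form over these sets. We view it as a tree with four kinds of nodes:
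\begin{itemize}
\item node constructors $\nod{a}{K_1,\dots,K_r}$;
\item applications $\nod{@}{H,A_1,\dots,A_r}$ of sort $\otyp$, where the \emph{head} $H$ is a variable or an abstraction, and the \emph{arguments} $A_j$ are abstractions;
\item abstractions $\lambda x_1\dots x_r.K$;
\item variables $x_j$, which are leaves with a pointer to their \emph{binder}.
\end{itemize}
Here $r\geq0$, and $K,K_j$ are constructors or applications. An application whose head is an abstraction is a \emph{redex}. The \emph{symbol} of a node records its kind, the sorts involved, and the letter $a$ or the index $j$. There are finitely many symbols.

We allow arguments to be erased. A term has \emph{level} $i\geq-1$ if exactly the arguments of order greater than $i$ are erased, and no variable of order greater than $i$ occurs as a leaf. If $M$ has level $i\geq0$, every variable of order $i$ is bound by the head of a redex, since its binder has order greater than $i$. We define a term $M^\downarrow$ of level $i-1$ by substituting the corresponding arguments for all these variables, and erasing the arguments of order $i$.

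Formally, the nodes of $M^\downarrow$ are the finite walks in $M$ of the following kind. A walk starts in the root and moves from a node to a child that is not an argument of order $i$. However, instead of entering a variable $x_j$ of order $i$, it \emph{jumps} to the $j$-th argument of the redex whose head binds $x_j$. A walk only moves forward in the prefix order of $M$, and it has visited, exactly once, every ancestor of its current node. Pointers are therefore inherited from $M$.

After repeating this operation down to level $-1$ and contracting all applications and abstractions, we obtain the B\"ohm tree of a fully convergent term. Indeed, on finite terms the operation is a sequence of beta-reductions that keeps the exhausted redexes as dummy nodes. The infinite case follows by continuity, as each walk lies in a finite part of $M$.

A node of $M^\downarrow$ reached by a jump is a \emph{use}, and the visit of the corresponding redex is its \emph{home}. After a jump, a walk never returns to the head of this redex. This gives the following \emph{scoping property}:
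\begin{quote}
if $u$ is a use with home $x$, then the binders and homes of nodes strictly below $u$ lie either below $u$ or strictly above $x$.
\end{quote}
In particular, on any path at most one use has a given home, and the intervals between homes and their uses are nested or disjoint.

A node $y$ of a branch is \emph{stable} if no use strictly below $y$ on this branch has its home strictly above $y$. Every branch has infinitely many stable nodes. Indeed, the root is stable. If a stable node is the home of a use on the branch, then this use is the next stable node, and otherwise the next node of the branch is stable.

\subsection*{Automata on terms}
We extend thread automata to terms. A \emph{run} on $M$ is now a $Q$-labeled tree, of arity bounded by a constant given with the automaton, whose nodes are \emph{located} at nodes of $M$. The root is located at the root. A child of a node located at $x$ is located at a child of $x$ or, if $x$ is an application, possibly at $x$ again. Several children may have the same location. The state of a node records the symbol of its location and the move by which it was reached.

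Besides the MSO sentence, which does not see pointers, the automaton has a regular language $W\subseteq Q^*$. A run is accepting if it satisfies the sentence, the thread condition, and the \emph{binder condition}: for every node located at a variable, the word of states on the path from its binder to this node is in $W$. Here the binder of a node of the run is its ancestor located at the binder in $M$.

In a run on $M^\downarrow$, a use is a node located at a use. Its home is its lowest ancestor located at the corresponding home. The scoping property and the remarks following it hold for runs too.

An automaton is \emph{narrow} if its sentence requires that all checks, of all slots, are pairwise disjoint, and that every check is the union of $k$ paths starting in its top, where the $c$-th path contains all nodes marked with $c$.

\begin{lem}\label{lem:narrow}
Every automaton on terms is effectively equivalent to a narrow one.
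\end{lem}

\begin{proof}
The new automaton guesses a run of the old one and keeps its threads. Each new check lies inside an old check and has the same top, slot, and active colors. A node of its $c$-th path may be marked with $c$ if it had this mark in the old check, or if the old check has such a mark below a child that is off this path. Different new marks are justified by different old marks, so sizes do not increase.

Conversely, select disjoint checks by Lemma~\ref{lem:thin}. In each of them, let the $c$-th path always go to the child with the most marks $c$ below it, as long as there are any. The number of these marks below the current node changes only at newly marked nodes, and then by a factor bounded in terms of the arity. Thus the new size is at least logarithmic in the old one.
\end{proof}

\subsection*{Folding a run}

\begin{lem}\label{lem:fold}
Given $i\geq0$ and an automaton $\Ee$ on terms, one can construct an automaton $\Ee'$ that accepts a term $M$ of level $i$ if and only if $\Ee$ accepts $M^\downarrow$.
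\end{lem}

\begin{proof}
Assume that $\Ee$ is narrow and in local form, with $w$ slots and $k$ colors. Let $\eta$ be a morphism from $Q^*$ to a finite monoid that recognizes $W$. Let it also record the maximal priority of a word and, for every $s$, whether all its states are entered by $s$-edges.

The \emph{type} of a use $u$ with home $x$ is $(j,q,m)$, where $j$ is the number of the argument, $q$ is the state in $u$, and $m$ is the image under $\eta$ of the path strictly between $x$ and $u$. The type tells whether the path from $x$ to $u$ lies on a thread; if it does, we call the type \emph{threaded}. A threaded type is the type of at most one use with a given home.

\smallskip\noindent\emph{Folded runs.}
Runs of $\Ee'$ are called \emph{folded}. They consist of \emph{ordinary} nodes, which carry states of $\Ee$, and of the following additional parts.
\begin{itemize}
\item A node located at a variable $x_j$ of order $i$ is a \emph{stub}. It carries a type $(j,q,m)$, and for its parent it acts as a child in state $q$.
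\item An ordinary node located at a redex may have boundedly many additional children, called \emph{copies}. A copy has a type $(j,q,m)$. It is an ordinary node in state $q$, located at the $j$-th argument, which has order $i$.
\item Such a node may also have one \emph{family} for each pair $(\tau,I)$ of a type and a nonempty set of colors. A family is an infinite path of auxiliary nodes located at the redex, its \emph{spine}, with one copy of type $\tau$ attached to each node. These copies are its \emph{members}.
\end{itemize}
Every stub \emph{names} a copy or a family attached to the parent of its binder, of the same type as the stub. The \emph{value} of a path between ordinary nodes is the product of $\eta(q)$ over its ordinary nodes, with the factor $m$ inserted before every copy of type $(j,q,m)$ other than the first node of the path. We require the following.
\begin{enumerate}
\item[(F1)] The root has an initial state, and every ordinary node uses a transition of $\Ee$, its copies and families being ignored.
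\item[(F2)] For a stub of type $(j,q,m)$, the path from its binder to its parent has value $m$. For any other variable, the path from its binder to the variable has value in $\eta(W)$.
\item[(F3)] On every branch that does not end in a spine, the priorities recorded in the factors of the value satisfy the parity condition.
\end{enumerate}
A binder can repeat in its state the list of the copies and families of its parent. Thus correctness of names and (F2) are binder conditions, while (F1) and (F3) are MSO conditions.

An \emph{expansion} of a folded run is a run of $\Ee$ on $M^\downarrow$ built top-down. We omit copies and families, and we replace every stub by the copy that it names, or by some member of the family that it names. Members can be chosen independently for all occurrences of stubs. Every node of an expansion has an \emph{image} in the folded run.

Every expansion satisfies all conditions of $\Ee$, except possibly the thread condition. To see this, consider a path $P$ in the expansion on which every use, other than the first node, has its home on $P$. We claim that $\eta$ maps $P$ to the value of the folded path between the images of its ends. We use induction on the length of $P$. If the last node is not a use, we remove it. If it is a use $u$ with home $x$, we split $P$ into the part ending in $x$, the part strictly between $x$ and $u$, and $u$. By scoping, the induction hypothesis applies to the first two parts, and by (F2) the second is mapped to the element $m$ in the type of the copy. This proves the claim. It applies to paths from binders to variables, which gives the binder condition. It also applies to paths between stable nodes of a branch, which by (F3) gives the parity condition. In particular, all checks of an expansion are finite.

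\smallskip\noindent\emph{Links.}
The sentence of $\Ee'$ cannot follow pointers, so we make some of them visible. A folded run contains a family of \emph{tracks}, at most $w+2k$ through any node. A track is a finite path that leads to a stub naming a copy, and that starts in the binder of this stub. The last requirement is a binder condition. We say that the stub and the copy are \emph{linked}, and we allow at most one link for a copy. Links are definable in MSO.

A \emph{linked walk} moves from an ordinary node to an ordinary child that is not a copy, or through a linked stub among its children to the copy linked with it. A linked walk lifts to a path in every expansion, starting in any node whose image is the first node of the walk. The states tell which of its steps are $s$-edges or check edges. The \emph{trunk} of an infinite linked walk consists of those of its nodes that lie above all later ones. Along $s$-edges every node has at most one successor and at most one predecessor, so maximal linked walks along $s$-edges are disjoint.

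The automaton $\Ee'$ has $w+1$ slots, and three more requirements, all in MSO.
\begin{enumerate}
\item[(F4)] Every stub of a threaded type is linked.
\item[(F5)] For $s\leq w$, the $s$-threads of $\Ee'$ are the trunks of the maximal infinite linked walks along $s$-edges. The threads in slot $w+1$ are the spines.
\item[(F6)] Every check $K'$ of $\Ee'$, with top $y$, has a \emph{source} $z$ and a set of colors $I$. In a slot $s\leq w$, the node $z$ is reachable from $y$ by a linked walk along $s$-edges, and its state says that it is the top of an $s$-check of $\Ee$ with active colors $I$. In slot $w+1$, the node $y$ is on the spine of a family $(\tau,I)$, and $z$ is the member attached to $y$. Every color $c\in I$ is
\begin{itemize}
\item \emph{counted}: it is active in $K'$, and every node of $K'$ marked with $c$ has the mark $c$ in its state of $\Ee$ and is reachable from $z$ by a linked walk along check edges; or
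\item \emph{delegated}: a linked walk from $z$ along check edges, followed by one more check edge, reaches a stub naming a family $(\tau',I')$ with $c\in I'$.
\end{itemize}
\end{enumerate}

\smallskip\noindent\emph{From $\Ee'$ to $\Ee$.}
Take an accepting folded run. We build an expansion as follows. When a stub naming a family is met at depth $d$ of the expansion, we choose a member that is the source of a check of size at least $d$ belonging to the spine. It exists by the thread condition.

Let $v$ be a node at depth $d$ obtained in this way from a family $(\tau,I)$. Then, for every $c\in I$, at least $d$ nodes marked with $c$ are reachable from $v$ by check edges. This follows by induction on the finite number of nodes reachable from $v$ by check edges. For a counted color we lift the linked walks from (F6). For a delegated color we use the induction hypothesis for a deeper node.

Now let $\beta$ be an infinite $s$-thread of the expansion. After its first stable node, all uses on $\beta$ have their homes on $\beta$. Their types are threaded, so by (F4) the image of this tail of $\beta$ is a linked walk. By (F5), the images of the stable nodes form a tail of an $s$-thread of $\Ee'$. Given $n$, take a check of size at least $n$ belonging to this thread, whose top is the image of a node of $\beta$ of depth at least $n$. Its source lifts to the top of a check belonging to $\beta$. This check has size at least $n$, by (F6) and the previous paragraph. So the expansion satisfies the thread condition, and is accepting.

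\smallskip\noindent\emph{From $\Ee$ to $\Ee'$: choosing the checks.}
Let $\rho$ be an accepting run on $M^\downarrow$. For a use $u$, let $\#_c(u)$ be the number of nodes marked with $c$ that are reachable from $u$ by check edges. A triple $(x,\tau,I)$, with $I\neq\emptyset$, is \emph{rich} if for every $n$ some use $u$ with home $x$ and type $\tau$ has $\#_c(u)\geq n$ for all $c\in I$. There are then infinitely many such uses, so $\tau$ is not threaded. A node $y$ has finitely many ancestors. Hence there is a number $N(y)$ with the following property:
\begin{quote}
if a use $u$ of type $\tau$ has its home $x$ strictly above $y$, and $\#_c(u)\geq N(y)$ for all $c$ in a nonempty set $I$, then $(x,\tau,I)$ is rich.
\end{quote}

We consider pairs $(y,K)$ of a node and a check, with a set of colors $I$ and a number $n$, of two kinds.
\begin{enumerate}
\item[(a)] The node $y$ is a stable node of an infinite thread. The check $K$ belongs to this thread, lies strictly below $y$, has active colors $I$, and has size at least $n+N(y)$.
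\item[(b)] The node $y\in K$ is a use with home $x$, and $\#_c(y)\geq n+N(x)$ for all $c\in I$.
\end{enumerate}
Let $D$ be the union of the paths from $y$ to the nodes of $K$ below $y$. An \emph{exit} is a topmost use in $D\setminus\{y\}$ whose home is strictly above $y$. All exits lie in $K$, in case (a) because $y$ is stable. In case (b), scoping shows that their homes are strictly above $x$. Let $D^\circ$ be $D$ without the subtrees of the exits.

Suppose that a color $c\in I$ has fewer than $n$ marks of $K$ in $D^\circ$. Since $K$ is narrow, its other marks below $y$ lie below a single exit $v$, and we put $c$ into a set $I_v$. By the choice of $N$, every exit $v$ with $I_v\neq\emptyset$ determines a rich triple, consisting of its home, its type, and $I_v$. We call $D^\circ$ together with the sets $I_v$ an \emph{$n$-plan} at $y$.

For every rich triple $(x,\tau,I)$ and every $n$, we fix a use with home $x$ and type $\tau$ that has an $n$-plan of kind (b) for $I$. We also \emph{select} pairs of kind (a), infinitely many for every infinite thread and every $n$. As in Lemma~\ref{lem:thin}, we first choose $y$ deeper than everything selected before, and then we choose $K$. The sets $D$ of the selected pairs are pairwise disjoint.

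A \emph{route} is a thread of $\rho$, or one of the $k$ paths of a check, or one of the $k$ paths of a selected check $K$ extended upwards to its node $y$. Each node lies on at most $w+2k$ routes. A use is \emph{pinned} if some route contains both it and its home. Thus at most $w+2k$ pinned uses have a given home. By scoping, all uses between a pinned use and its home are pinned.

\smallskip\noindent\emph{From $\Ee$ to $\Ee'$: the folded run.}
We build the folded run top-down. Each ordinary node is an \emph{instance} of a node $x$ of $\rho$ and has the same state. It has the same children as $x$, with uses replaced by stubs of their types. In addition, it receives the following instances of uses with home $x$:
\begin{itemize}
\item a copy for every pinned use;
\item for every other type of a use with home $x$, a copy for one use of this type;
\item for every rich triple $(x,\tau,I)$, a family whose $n$-th member is an instance of the use fixed for this triple and $n$.
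\end{itemize}

Let $u$ be pinned, with home $x$. From an instance of $x$ we follow the path towards $u$, passing directly from the home of an intermediate use to its pinned copy. We reach a stub of $u$, and we link it with the pinned copy of $u$. On one route the intervals between homes and uses are nested or disjoint, and a track omits the interiors of nested intervals. So the tracks coming from one route are disjoint, and at most $w+2k$ tracks pass through a node. For a threaded type, the pinned copy is the only copy and there is no family. The same holds for all uses between a use of threaded type and its home. Hence every stub of a threaded type is linked, which is (F4).

Consider an instance $y'$ of a selected node $y$, or a member $y'$ of a family, together with its $n$-plan. All uses in $D^\circ\setminus\{y\}$ are pinned and have their homes in $D^\circ$. Linked walks from $y'$ therefore reach one instance of every node of $D^\circ$, and these instances form a connected set. We make this set a check of $\Ee'$. In case (a) it is in the slot of $K$. In case (b) it is in slot $w+1$, and we add to it the spine node of $y'$. Its active colors are the colors of $I$ with at least $n$ marks of $K$ in $D^\circ$, and it inherits these marks. For every exit $v$ with $I_v\neq\emptyset$, the stub of $v$ adjacent to this check names the family of the corresponding rich triple.

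These instructions do not conflict. In case (a), such an exit is not pinned: its type is not threaded, its home is outside $D$, checks are disjoint, and the selected sets $D$ are disjoint. In case (b), its stub is not linked, because its binder lies outside the member and tracks do not enter families. Moreover, no stub is an exit of two plans. Both plans would concern the same check $K$, and neither of the new checks passes through a spine on the way from $y'$ to the stub. So a plan of kind (b) starts at the nearest member above the stub, which is an instance of a node of $K$. A plan of kind (a) would have to start inside this member, although its node $y$ is strictly above $K$. Finally, $K$ is selected at most once. Every stub that is neither linked nor assigned a family names an arbitrary copy of its type.

Paths of the folded run correspond to paths of $\rho$, and their values are the images of the latter under $\eta$. This gives (F1)--(F3). We define the threads by (F5), and (F6) holds by construction. The new checks of one slot are disjoint: for $s\leq w$ because the selected sets $D$ are disjoint, and for $w+1$ because a check does not enter further families.

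Every spine has checks of size at least $n$ at its $n$-th node, for all $n$. An infinite linked walk along $s$-edges follows a tail of an infinite $s$-thread of $\rho$, because links lead to instances of the true uses. Its trunk contains an instance of every stable node of this tail, in particular of almost all nodes selected for this thread. So the thread condition holds, and the folded run is accepting.
\end{proof}

\subsection*{Regular terms}
Fix a scheme $\Gg$. For a closed applicative term $t$ of sort $\otyp$, let $M(t)$ be the $\eta$-long form of the infinite lambda-term obtained from $t$. It has a finite upper part, in which every node of $t$ is replaced by a fixed finite gadget. The rest is obtained by unraveling a finite graph that represents the rules of $\Gg$ and does not depend on $t$. Every pointer stays within one gadget or one rule. We may thus let symbols record the lengths of pointers and the vertices of the graph.

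The next proof turns unboundedness into the existence of loops, as is usual for automata with counters (cf.~\cite{BC06}). We have to choose the loops so that pumping preserves the parity condition.

\begin{lem}\label{lem:regular}
Given an automaton $\Ee$ on terms, one can compute a congruence of finite index on the closed applicative terms of $\Gg$ such that, for $t$ of sort $\otyp$, the class of $t$ effectively determines whether $\Ee$ accepts $M(t)$.
\end{lem}

\begin{proof}
On the terms $M(t)$ the binder condition is an MSO condition, so we make it a part of the sentence. Then we make $\Ee$ narrow and bring it to local form.

A \emph{$c$-loop} of a check is a pair of nodes $v,v'$ on its $c$-th path, with $v$ strictly between the top and $v'$, such that
\begin{itemize}
\item $v$ and $v'$ have the same state, and are located at the same node of the term or at the same vertex of the graph;
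\item the paths from the top to $v$ and to $v'$ have the same maximal priority;
\item some node on the path from $v$ to the parent of $v'$ is marked with $c$.
\end{itemize}
A check is \emph{pumpable} if it has a $c$-loop for every active color $c$. We claim that $\Ee$ accepts $M(t)$ if and only if some run satisfies the sentence of $\Ee$ and has infinitely many pumpable checks belonging to every infinite thread.

For a fixed $t$, all sufficiently large checks are pumpable by the pigeonhole principle. This gives one implication. For the other, fix loops in all pumpable checks, and copy the run top-down with the following change. When the top of a pumpable check is copied at depth $d$, each of its loops gets a counter with value $d$, inherited by descendants. When we are about to copy the lower end $v'$ of a loop with a positive counter, we copy its upper end $v$ instead and decrease the counter. If several loops apply, we choose any of them.

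The result is a run on $M(t)$ that uses only allowed transitions. Each of its branches goes back finitely many times within a check and then leaves the check. Removing the repetitions gives a branch of the original run. By the second condition on loops, the maximal priority seen since entering a check always equals the maximal priority on the original path from the top to the current node. The parity condition is therefore preserved.

If the new branch ends in a thread, then so does the original one, and the new branch passes through copies of the tops of all its sufficiently deep checks. A pumpable check entered at depth $d$ now has size at least $d$. Indeed, the path that always heads for the lower end of the $c$-loop traverses this loop at least $d$ times. This proves the claim.

The condition in the claim is an MSO condition on runs, independent of $t$. By Fact~\ref{fact:rabin}, a run satisfying it exists if and only if the first player wins a parity game on $M(t)$, in which she chooses transitions and her opponent chooses children. Assign to each closed applicative term the set of states from which she wins on its $\eta$-long form. For $h\,t_1\dots t_l$, where $h$ is a nonterminal or a node constructor, this set is computed from $h$ and the sets of $t_1,\dots,t_l$ by solving a finite parity game. As the class of $h\,t_1\dots t_l$ we take $h$ together with these $l$ sets.
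\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reflection}]
The automaton $\Aa$ can be simulated on terms of level $-1$, by treating each chain of applications and abstractions as a part of the constructor below it. All terms $M(t)$ have level $n$, where $n$ is the order of $\Gg$. Applying Lemma~\ref{lem:fold} for $i=0,\dots,n$, we obtain an automaton that accepts a fully convergent term $M(t)$ if and only if $\Aa$ accepts its B\"ohm tree. Lemma~\ref{lem:regular} then gives a finite congruence, say with $p$ classes.

It remains to let the scheme compute this congruence, which is a standard construction~\cite{Had13,SW15}. We encode the classes by the $p$ projections of sort $\otyp\to\dots\to\otyp\to\otyp$. Every argument is passed together with the code of its class. Each rule begins with a case distinction on the codes of its parameters, after which the classes of all subterms of its right-hand side are known. In particular, whenever a node is produced by a term $\nod{a}{t_1,\dots,t_r}$, we know the class of this term. We add to the letter $a$ whether $\Aa$ accepts its B\"ohm tree, which is the subtree at this node.
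\end{proof}

\section{The opposite polarity}\label{sec:undec}

A \emph{tile} $\theta$ has four colors $l(\theta),r(\theta),d(\theta),u(\theta)$ from a finite set $C$, on its left, right, lower, and upper side. In a tiling, adjacent sides have equal colors.

\begin{fact}[\cite{GK72}]\label{fact:torus}
It is undecidable whether a given finite set of tiles can tile some finite torus.
\end{fact}

A branch of our tree will describe a sequence of rows of tiles. The scheme ensures only that each tile fits on \emph{some} tile of the previous row. Boundedness then forces this to be the correct tile, with finitely many exceptions. The idea that finitely many faults are harmless is familiar from lossy counter machines~\cite{May03}.

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Numbers are represented by finite trees over a leaf $e$, a unary letter $a$, and a binary letter $b$. The number represented is the maximal count of letters $a$ on a path, so these letters act as zero, successor, and maximum. The letter $\nd$ represents a choice; a choice among more than two trees abbreviates a nested binary choice.

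A finite set of pairs of numbers is represented by a term of sort $(\otyp\to\otyp\to\otyp)\to\otyp$ that offers a choice of a pair and passes it to its argument. Let $\mathit{Empty}=\lambda f.\nod{\nd}{}$ and $\mathit{Zero}=\lambda f.f\,e\,e$. We write $\bar S$ for a tuple $(S_c)_{c\in C}$ of variables of this sort. The rules are
\begin{align*}
\mathit{Start}&\to\nod{\nd}{\mathit{Main}\ \mathit{Zero}\dots\mathit{Zero},\ \mathit{Loop}},\qquad \mathit{Loop}\to\nod{\nd}{\mathit{Loop}},\\
\mathit{Main}\ \bar S&\to\nod{\nd}{\mathit{Row}_{c,c}\ \bar S\ e\ (\lambda y\,\bar S'.\mathit{Main}\ \bar S')}_{c\in C},\\
\mathit{Row}_{c,c'}\ \bar S\ x\ g&\to\nod{\nd}{S_{d(\theta)}\,(\lambda p\,q.\mathit{Put}_{c,\theta}\ \bar S\ \nod{b}{\nod{a}{x},p}\ q\ g)}_{\theta:\,l(\theta)=c'},\\
\mathit{Put}_{c,\theta}\ \bar S\ x\ q\ g&\to\nod{\out}{x,\ \nod{\nd}{\mathit{Row}_{c,r(\theta)}\ \bar S\ x\ (\mathit{Back}_\theta\ x\ q\ g),\ E}},\\
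\mathit{Back}_\theta\ x\ q\ g\ y\ \bar S&\to\nod{\out}{y',\ g\ y'\ \bar S'}.
\end{align*}
In the rule for $\mathit{Put}$, the term $E$ is $\mathit{Back}_\theta\ x\ q\ g\ e\ \mathit{Empty}\dots\mathit{Empty}$ if $r(\theta)=c$, and $\nod{\nd}{}$ otherwise. In the last rule, $y'$ abbreviates $\nod{b}{\nod{a}{y},q}$, and $\bar S'$ is $\bar S$ with $S_{u(\theta)}$ replaced by $\lambda f.\nod{\nd}{S_{u(\theta)}\,f,\ f\,x\,y'}$. Sets have order $2$ and the continuation $g$ has order $3$, so the scheme has order $4$. The generated tree is infinite, thanks to $\mathit{Loop}$.

Call a branch \emph{proper} if it contains infinitely many letters $\out$. Let $\psi(X,F)$ say: if $X$ is a proper branch, then $F$ consists of $a$-labeled nodes on one path in the first subtree of an $\out$-labeled node of $X$. In an infinite tree, $\exists X.\neg\U F.\psi$ says that the numbers output along some proper branch are bounded.

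A proper branch chooses tiles row by row, using $\mathit{Row}$ and $\mathit{Put}$. When it ends a row, it passes through this row backwards, using $\mathit{Back}$, and builds the sets for the next row. In a finished row $\theta_1,\dots,\theta_m$, horizontal colors match cyclically. Each tile $\theta_j$ chooses a pair $(p_j,q_j)$ stored by a tile of the previous row whose upper color is $d(\theta_j)$; in the first row this pair is $(0,0)$. It then outputs and stores the pair $(x_j,y_j)$, where
\[
x_j=\max(x_{j-1}+1,\,p_j),\qquad y_j=\max(y_{j+1}+1,\,q_j),\qquad x_0=y_{m+1}=0.
\]
Every infinite sequence of rows and choices of this form is realized by a proper branch.

Suppose that a torus of width $m$ can be tiled. We repeat its rows forever, and let every tile choose the tile directly below it. Then $(x_j,y_j)=(j,m+1-j)$ in all rows, so the numbers are bounded.

Conversely, suppose that all numbers output along a proper branch are at most $n$. Since $x_j\geq j$, every row is finished, and there are infinitely many rows. Within a row, $x_j$ strictly increases and $y_j$ strictly decreases. Thus the pairs stored by the $t$-th row form an antichain $A_t$ in $\{0,\dots,n\}^2$, ordered componentwise. Every element of $A_{t+1}$ dominates the element of $A_t$ that it has chosen. Hence the upward closures of the sets $A_t$ form a nonincreasing sequence of finite sets, which is eventually constant.

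An antichain is the set of minimal elements of its upward closure, so $A_{t+1}=A_t$ for all large $t$. From then on, all rows have the same length and store the same pair at each position. The pair at position $j$ dominates no other pair of the antichain, so the $j$-th tile chooses the $j$-th tile of the previous row. Consecutive rows therefore match vertically. Some row repeats, and we obtain a tiling of a torus. The theorem follows from Fact~\ref{fact:torus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prefix}]
Negation replaces every quantifier of a prefix by its dual, and preserves decidability. The sentence of Theorem~\ref{thm:undec} is equivalent to $\exists X.\Ud F.\neg\psi$. The trees in its proof are infinite, so vacuous quantifiers of all six kinds can be inserted without changing the truth value. This gives undecidability for every prefix containing $\exists\,\Ud$, and dually $\forall\,\U$.

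Suppose that a prefix contains neither subword. If it has no $\exists$ and no $\forall$, its sentences are in \Lpos. Otherwise, by duality, assume that the first of these quantifiers is $\exists$. No $\Ud$ follows it. No $\U$ follows the first $\forall$, if there is one, so the subformula starting there is in MSO. Hence the subformula starting at the first $\exists$ is positive. All its free variables are finite, so it is neutral, and the preceding quantifiers keep it neutral. Theorem~\ref{thm:main} applies.
\end{proof}

\section{Extensions}\label{sec:ext}

Like \Lfin~\cite{Par20}, the new logic has the reflection property.

\begin{thm}
Given a formula $\varphi(F)$ of \Lpos\ and a scheme generating $T$, one can construct a scheme generating the relabeling of $T$ that marks the nodes $v$ for which $\varphi(\{v\})$ holds in $T$.
\end{thm}

\begin{proof}
The only free variable is finite, so $\varphi$ is neutral. By Lemma~\ref{lem:elim} it is equivalent to an MSO formula over a relabeling of $T$ generated by a scheme. We apply Fact~\ref{fact:mso}, and remove the auxiliary components from the node constructors.
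\end{proof}

Our algorithm is nonelementary, as it must be for a logic containing MSO.

Theorem~\ref{thm:prefix} concerns the class of all schemes, and we have not classified the prefixes for its subclasses. The property used in the proof of Theorem~\ref{thm:undec} is recognized by an alternating B-automaton, so it is decidable for safe schemes~\cite{BCCP22}. Unsafety is therefore essential in that proof. We have made no attempt to lower the order $4$.

\end{document}
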